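\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mE}{\mathbf{E}}

\title{List colorings of $G(n,r,s)$ graphs via maximal independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koshelev recently found the order of growth of the list chromatic number of generalized Johnson graphs $G(n,r,s)$, using supersaturation, eigenvalues and containers. We give a short proof of both of his lower bounds that uses none of these tools. It rests on the observation that $G(n,r,s)$ has few maximal independent sets. For fixed $r\geq 2s+2$ the proof gives $\chi_L(G(n,r,s))\geq(1-o(1))(r-2s-1)\binom{r}{s+1}^{-1}\binom{n}{s+1}\ln n$, and we show that this is asymptotically exact. For Kneser graphs it gives $\chi_L(G(n,r,0))\geq\frac{n}{120}\ln\frac{en}{r}$ whenever $2\leq r\leq n/20$.
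\end{abstract}

\section{Introduction}

Let $n>r>s\geq0$ be integers. The vertices of $G(n,r,s)$ are the $r$-subsets of $[n]=\{1,\dots,n\}$, and its edges are the pairs $A,B$ with $|A\cap B|=s$. The case $s=0$ is the Kneser graph, whose chromatic number for $n\geq 2r$ is $n-2r+2$ by a theorem of Lov\'asz~\cite{Lov}. We are interested in the \emph{list chromatic number} $\chi_L(G)$. This is the smallest $k$ such that, however each vertex $v$ is given a list $L(v)$ of $k$ colors, $G$ can be properly colored from the lists.

Zakharov~\cite{Zak} showed that $\chi_L(G(n,r,s))=O(n^{s+1}\ln n)$ for fixed $r$ and $s$. For Kneser graphs, Bulankina and Kupavskii~\cite{BK} obtained the upper bound $n\ln(en/r)$, together with a lower bound of the same order for $2\leq r\leq n^{1/2-\varepsilon}$. Inozemtsev and Kupavskii~\cite{IK} improved the lower bound and extended it to $r$ of order $\sqrt n$. Koshelev~\cite{Kos} then proved the following.

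\begin{theorem}[Koshelev]\label{kos}
{\rm(a)} For fixed $s\geq1$ and $r\geq2s+3$,
$$
\chi_L(G(n,r,s))\geq(1-o(1))\frac{r-2s-1}{8\ln2\,\binom{r}{s+1}}\binom{n}{s+1}\ln n .
$$
{\rm(b)} If $n\geq1000$ and $4\ln n\leq r\leq n/20$, then $\chi_L(G(n,r,0))\geq\frac{n}{120}\ln\frac{en}{r}$.
\end{theorem}

His proof starts from the supersaturation theorems of Kupavskii and Shubin~\cite{KS} in part (a), and from an eigenvalue estimate in part (b). Each is fed into a container algorithm, and the containers are then used in a union bound for random lists.

We show that the maximal independent sets can serve as the containers, and that a single paragraph suffices to count them for all $n,r,s$ at once. Supersaturation, eigenvalues and the algorithm are then unnecessary. We obtain two statements which together contain Theorem~\ref{kos}.

\begin{theorem}\label{main1}
For fixed $s\geq0$ and $r\geq2s+2$,
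$$
\chi_L(G(n,r,s))\geq(1-o(1))\frac{r-2s-1}{\binom{r}{s+1}}\binom{n}{s+1}\ln n .
$$
\end{theorem}

\begin{theorem}\label{main2}
If $2\leq r\leq n/20$, then $\chi_L(G(n,r,0))\geq\frac{n}{120}\ln\frac{en}{r}$.
\end{theorem}

Theorem~\ref{main1} gains a factor of $8\ln2$. It also covers $r=2s+2$, a case which appears in the abstract of~\cite{Kos} but not in the theorem proved there.

To state the upper bounds, put
$$
N=\binom nr,\qquad \rho=\binom{r}{s+1}\Big/\binom{n}{s+1}=\binom{n-s-1}{r-s-1}\Big/\binom nr .
$$
The next estimate is known (compare~\cite{BK,Kos,Zak}), and we repeat its proof for completeness.

\begin{proposition}\label{easy}
For all $n>r>s\geq 0$ we have $\chi_L(G(n,r,s))\leq\rho^{-1}\ln N+1$.
\end{proposition}

With Theorem~\ref{main1} this yields $\chi_L(G(n,r,s))=\Theta(n^{s+1}\ln n)$ for fixed $r\geq2s+2$. For $s=0$ the upper bound is at most $n\ln(en/r)+1$. Hence $\chi_L(G(n,r,0))=\Theta(n\ln(en/r))$ uniformly for $2\leq r\leq(1/2-\varepsilon)n$, where the lower bound comes from Theorem~\ref{main2} if $r\leq n/20$ and from Lov\'asz's theorem otherwise. Thus all the orders of growth announced in~\cite{Kos} follow.

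Our last result is a supplement, and nothing else depends on it. It shows that the short proof loses nothing in Theorem~\ref{main1}. In~\cite{Kos} this bound was obtained with $r-s-1$ in place of $r-2s-1$.

\begin{theorem}\label{sharp}
For fixed $s\geq0$ and $r\geq2s+2$,
$$
\chi_L(G(n,r,s))\leq(1+o(1))\frac{r-2s-1}{\binom{r}{s+1}}\binom{n}{s+1}\ln n .
$$
\end{theorem}

Section 2 states the tools and their origins, and Section 3 proves the two lemmas. Theorems~\ref{main1} and~\ref{main2} are deduced in Section 4. Section 5 deals with the upper bounds.

\section{Auxiliary results}

The only result we quote for the lower bounds is the classical value of the independence number.

\begin{theorem}[Erd\H os--Ko--Rado~\cite{EKR}; Frankl--F\"uredi~\cite{FF}]\label{alpha}
The equality $\alpha(G(n,r,s))=\binom{n-s-1}{r-s-1}=\rho N$ holds if $s=0$ and $n\geq2r$. It also holds if $r\geq2s+2$ and $n\geq n_0(r,s)$.
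\end{theorem}

This theorem is used in~\cite{Kos} as well. By itself it gives only $\chi_L\geq\chi\geq\rho^{-1}$, without the logarithm.

Our first lemma replaces both the supersaturation results and the container lemmas of~\cite{Kos}. Here \emph{maximal} means maximal under inclusion.

\begin{lemma}\label{count}
Let $n\geq2r$. The number $M$ of maximal independent sets in $G(n,r,s)$ satisfies
$$
\ln M\leq4^{r-s}\binom ns\ln N .
$$
\end{lemma}

For $s=0$ this is a slightly weaker form of a bound of Balogh, Das, Delcourt, Liu and Sharifzadeh~\cite[Section 2.1]{BDDLS}. They encode a maximal intersecting family by a minimal generating set and apply a version of Bollob\'as's set-pairs inequality~\cite{Bol}. A related bound for general graphs, in terms of induced matchings, is due to Alekseev~\cite{Ale}. We follow~\cite{BDDLS}, with the well-known random-subset form of the set-pairs argument (see Tuza~\cite{Tuz}). The step we add, which handles $s>0$, is to group the pairs according to their intersection.

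The second lemma turns such a count into information about list colorings.

\begin{lemma}\label{lists}
Let $G$ be a graph with $N$ vertices and $M$ maximal independent sets, and let $k=\chi_L(G)$. Suppose that $\alpha(G)\leq\rho N$ and that $t$ is a positive integer with $(1+1/t)\rho\leq1$. Then
$$
N\bigl(1-(1+1/t)\rho\bigr)^k\leq(t+1)k\ln M .
$$
\end{lemma}

This is a version of the random-list argument used by Saxton and Thomason~\cite{ST} and in~\cite{BK,Kos}. A single application of Jensen's inequality takes the place of the case distinction between vertices in~\cite{Kos}.

\section{Proof of auxiliary results}

\subsection{Proof of Lemma \ref{count}}

\begin{proof}
Write $\Gamma(T)$ for the set of vertices that have a neighbor in $T$. A maximal independent set $I$ is the complement of $\Gamma(I)$. Choose an inclusion-minimal $T\subseteq I$ with $\Gamma(T)=\Gamma(I)$. Then $T$ determines $I$, and $T\neq\varnothing$ because there are no isolated vertices. So it suffices to prove that $|T|\leq m:=4^{r-s}\binom ns$, since there are at most $N^m$ nonempty sets of at most $m$ vertices.

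By minimality, every $A\in T$ has a neighbor $A^*$ that is adjacent to no other member of $T$. Fix an $s$-set $S$ and let $T_S=\{A\in T: A\cap A^*=S\}$. Let $X$ be a uniformly random subset of $[n]$. For $A\in T_S$, let $E_A$ be the event that $X$ contains $A\setminus S$ and is disjoint from $A^*\setminus S$. These are two disjoint sets of size $r-s$, so $\mP(E_A)=4^{-(r-s)}$.

If $A,B\in T_S$ are distinct, then $A\cap B^*$ contains $S$ and does not have size $s$. It therefore has an element outside $S$. The event $E_A$ puts this element in $X$, while $E_B$ keeps it out. Thus the events $E_A$ are pairwise disjoint, and $|T_S|\leq4^{r-s}$. Summing over $S$ gives $|T|\leq m$.
\end{proof}

\subsection{Proof of Lemma \ref{lists}}

\begin{proof}
Put $q=(t+1)k$, and let the lists $L(v)$ be independent uniformly random $k$-subsets of $[q]$. Say that a tuple $(I_1,\dots,I_q)$ of maximal independent sets \emph{serves} $v$ if $v\in I_c$ for some $c\in L(v)$. Since $k=\chi_L(G)$, a proper coloring from the lists always exists. Extending its color classes to maximal independent sets, we see that some tuple always serves every vertex.

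Now fix a tuple and let $d_v=|\{c:v\in I_c\}|$. The average of $d_v$ is $\sum_c|I_c|/N\leq\rho q$. The probability $p_v$ that $v$ is not served satisfies
$$
p_v\geq f(d_v),\qquad\text{where }f(d)=\max\Bigl\{0,\,1-\frac d{tk}\Bigr\}^k .
$$
Indeed, this is trivial for $d_v\geq tk$, and otherwise $p_v=\prod_{i=0}^{k-1}\bigl(1-\frac{d_v}{q-i}\bigr)$ with $q-i>tk$. As $f$ is convex and nonincreasing, Jensen's inequality gives $\sum_vp_v\geq Nf(\rho q)$. So the tuple serves every vertex with probability $\prod_v(1-p_v)\leq e^{-Nf(\rho q)}$.

There are $M^q$ tuples, and hence $1\leq M^qe^{-Nf(\rho q)}$. Taking logarithms finishes the proof.
\end{proof}

\section{Lower bounds}

Let $k=\chi_L(G(n,r,s))$. Under the assumptions of Theorem~\ref{alpha}, with $n\geq 2r$, the two lemmas give
\begin{equation}\label{key}
N\bigl(1-(1+1/t)\rho\bigr)^k\leq(t+1)\,k\,4^{r-s}\binom ns\ln N
\end{equation}
for every positive integer $t$ with $(1+1/t)\rho\leq1$. Both theorems follow by substituting a value of $t$.

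\subsection{Proof of Theorem \ref{main1}}

\begin{proof}
We may assume $k\leq n^{s+1}\ln^2n$, as otherwise there is nothing to prove. Take $t=\lceil\ln n\rceil$. The right side of~\eqref{key} is at most $n^{2s+1+o(1)}$. Since $\rho\to0$, the left side equals $n^{r+o(1)}e^{-(1+o(1))\rho k}$. Therefore $\rho k\geq(r-2s-1-o(1))\ln n$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

\begin{proof}
Put $x=n/r\geq20$ and $y=\ln x$, so that $\rho=1/x$. Suppose that $k<rx(1+y)/120$. Since $N\geq x^r$ and $z/\ln z$ increases for $z\geq e$, we have $N/\ln N\geq x^r/(ry)$. Also
$$
(1-2/x)^k\geq e^{-2k/(x-2)}\geq e^{-r(1+y)/54}.
$$
So~\eqref{key} with $t=1$ implies
\begin{equation}\label{false}
(x/4)^r\,e^{-r(1+y)/54}<r^2x\,y(1+y)/60 .
\end{equation}
For $r=2$ and $x=20$ we have $2.9<y<3$. The left side then exceeds $25(1-\frac4{27})>21$ and the right side is below $16$, so~\eqref{false} fails. The logarithm of the ratio of the left side to the right side has partial derivatives
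$$
\frac{53y-1}{54}-\ln4-\frac2r\qquad\text{and}\qquad\frac{53r}{54}-1-\frac1y-\frac1{1+y}
$$
in $r$ and $y$ respectively. Both are positive for $r\geq2$ and $y\geq2.9$. Thus~\eqref{false} fails for all $r\geq2$ and $x\geq20$, a contradiction.
\end{proof}

\section{Upper bounds}

\subsection{Proof of Proposition \ref{easy}}

\begin{proof}
Fix lists of size $k=\lfloor\rho^{-1}\ln N\rfloor+1$. For each color $c$ choose a uniformly random $(s+1)$-set $R_c\subseteq[n]$, independently. Give a vertex $A$ any color $c\in L(A)$ with $R_c\subseteq A$, if there is one. Two vertices of the same color share at least $s+1$ elements, so they are not adjacent. A given vertex stays uncolored with probability $(1-\rho)^k<1/N$, so in some outcome all vertices are colored.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

As in~\cite{Kos}, we keep some colors in reserve for the vertices left uncolored. The difference is that we bound the degrees among these vertices instead of their number.

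\begin{proof}
Fix $\varepsilon\in(0,1)$, put $\beta=r-2s-1+\varepsilon<r-s$, and fix lists of size $k=\bigl\lceil\frac{\beta\ln n}{(1-\varepsilon)\rho}\bigr\rceil$. Reserve each color independently with probability $\varepsilon$, and run the previous procedure with the remaining colors. By Chernoff's bound, with probability $1-o(1)$ every list contains at least $n^{s+1}$ reserved colors. It suffices to show that, with probability $1-o(1)$, every vertex has fewer than $n^{s+1}$ uncolored neighbors. The coloring can then be completed greedily with the reserved colors, and $\varepsilon$ is arbitrary.

Fix a vertex $A$ and a constant integer $j>r/\varepsilon$. Let $Z$ be the number of uncolored neighbors of $A$. For a sequence $B_1,\dots,B_j$ of neighbors of $A$, with repetitions allowed, put
$$
W_i=A\cup B_1\cup\dots\cup B_{i-1},\qquad b_i=|B_i\setminus W_i|\leq r-s,\qquad b=b_1+\dots+b_j .
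$$
Let $\mathcal R_i$ consist of the $(s+1)$-subsets of $B_i$ not contained in $W_i$. These families are pairwise disjoint, and
$$
|\mathcal R_i|\Big/\binom r{s+1}=1-\prod_{h=0}^s\Bigl(1-\frac{b_i}{r-h}\Bigr)\geq\frac{b_i}{r-s}.
$$
For a color $c$, consider the event that $c$ is not reserved and $R_c\in\mathcal R_i$ for some $i$ with $c\in L(B_i)$. These events are independent. Since the $\mathcal R_i$ are disjoint, the sum of their probabilities over all $c$ is
$$
k(1-\varepsilon)\sum_i|\mathcal R_i|\Big/\binom n{s+1}\geq\frac{k(1-\varepsilon)\rho\,b}{r-s}\geq\frac{\beta b\ln n}{r-s}.
$$
If all the $B_i$ are uncolored, none of these events occurs. This has probability at most $n^{-\beta b/(r-s)}$.

There are $O(1)$ vectors $(b_1,\dots,b_j)$. Each arises from $O(n^b)$ sequences, and $b\leq j(r-s)$. Hence
$$
\mE Z^j=O\bigl(n^{j(r-s-\beta)}\bigr)=O\bigl(n^{j(s+1-\varepsilon)}\bigr).
$$
Markov's inequality gives $\mP(Z\geq n^{s+1})=O(n^{-j\varepsilon})=o(1/N)$, and a union bound over $A$ completes the proof.
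\end{proof}

\begin{thebibliography}{99}

\bibitem{Lov} L. Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, \emph{J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{Zak} D. Zakharov, Chromatic numbers of Kneser-type graphs, \emph{J. Combin. Theory Ser. A} 172 (2020), 105188.

\bibitem{BK} V. Bulankina and A. Kupavskii, Choice number of Kneser graphs, \emph{Discrete Math.} 345 (2022), 113097.

\bibitem{IK} E. Inozemtsev and A. Kupavskii, Two questions on Kneser colorings, \emph{Discrete Math.} 349 (2026), 114842.

\bibitem{Kos} M. M. Koshelev, List chromatic number of $G(n,r,s)$ graphs, arXiv:2610.13723 (2026).

\bibitem{KS} A. Kupavskii and Ya. Shubin, On supersaturation in the Erd\H os--S\'os problem, arXiv:2602.10292 (2026).

\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford (2)} 12 (1961), 313--320.

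\bibitem{FF} P. Frankl and Z. F\"uredi, Forbidding just one intersection, \emph{J. Combin. Theory Ser. A} 39 (1985), 160--176.

\bibitem{BDDLS} J. Balogh, S. Das, M. Delcourt, H. Liu and M. Sharifzadeh, Intersecting families of discrete structures are typically trivial, \emph{J. Combin. Theory Ser. A} 132 (2015), 224--245; arXiv:1408.2559.

\bibitem{Bol} B. Bollob\'as, On generalized graphs, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.

\bibitem{Ale} V. E. Alekseev, An upper bound for the number of maximal independent sets in a graph, \emph{Discrete Math. Appl.} 17 (2007), 355--359.

\bibitem{Tuz} Zs. Tuza, Inequalities for two set systems with prescribed intersections, \emph{Graphs Combin.} 3 (1987), 75--80.

\bibitem{ST} D. Saxton and A. Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015), 925--992.

\end{thebibliography}

\end{document}
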